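\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\title[Optimal eigenvalue bounds]{Optimal a priori bounds on
transfer operator eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotically best bound, constant included, on the eigenvalues
of a holomorphic transfer operator on a ball in $\C^d$, and we characterise
the sequences which occur as eigenvalue sequences of such operators.
\end{abstract}

\maketitle

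In dynamics, a weighted sum of composition operators
$\LL f=\sum_{i\in\I}w_i\cdot f\circ T_i$ is called a \emph{transfer
operator}. Its eigenvalues govern rates of mixing and the zeros of dynamical
determinants (see e.g.~\cite{baladi,ruelle}). For holomorphic weights $w_i$
and branches $T_i$, Bandtlow and Jenkinson \cite{bjcmp,bjetds} bounded these
eigenvalues explicitly in terms of the size of the weights and the
contraction of the branches. Here we improve their bounds, and show that the
result is asymptotically optimal in every dimension.

Fix $0<r<1$. Let $B$ be the open Euclidean unit ball of $\C^d$ (any other
ball reduces to this one by an affine change of variable), and put
$B_r=rB$. We call $\LL$ \emph{admissible} if $\I$ is finite or countable,
the maps $T_i:B\to B_r$ and $w_i:B\to\C$ are holomorphic, and
\[
W:=\sup_{z\in B}\sum_{i\in\I}|w_i(z)|<\infty\,.
\]
List the monomials in $d$ variables in order of non-decreasing degree, let
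$t_n$ be the degree of the $n$-th one, and set
\[
\tau_n:=t_1+\dots+t_n\,,\qquad
\gamma_n:=\frac{d}{d+1}\,(d!\,n)^{1/d}-\frac d2\,.
\]
For $d=1$ we have $\tau_n/n=\gamma_n=(n-1)/2$. The eigenvalue
sequence\footnote{This lists the non-zero eigenvalues by non-increasing
modulus, repeated according to algebraic multiplicity, and is continued by
zeros if there are only finitely many.} $\{\lambda_n(\LL)\}_{n=1}^\infty$ of
$\LL$ on the Hardy space $H^2(B)$ obeys the following bounds.

\begin{theorem}\label{upper}
If $\LL$ is admissible then $\LL:H^2(B)\to H^2(B)$ is compact, and
\begin{equation}\label{product}
|\lambda_1(\LL)\cdots\lambda_n(\LL)|\le W^n\,r^{\tau_n}
\quad\text{for all }n\ge1\,,
\end{equation}
with equality for every $n$ when $\LL f(z)=f(rz)$. Consequently
\begin{equation}\label{single}
|\lambda_n(\LL)|\le W r^{\tau_n/n}\le
W\,r^{\frac{d}{d+1}(d!\,n)^{1/d}-\frac d2}
\quad\text{for all }n\ge1\,.
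\end{equation}
\end{theorem}

Up to the value of $W$, the inequalities (\ref{product}) are the only
constraints on the eigenvalues.

\begin{theorem}\label{converse}
A sequence $\{\lambda_n\}_{n=1}^\infty$ of complex numbers with
non-increasing moduli is the eigenvalue sequence of an admissible operator if
and only if there is $M>0$ with
\begin{equation}\label{horn}
|\lambda_1\cdots\lambda_n|\le M^n r^{\tau_n}\quad\text{for all }n\ge1\,.
\end{equation}
The operator can then be chosen to have two branches and $W\le CM$, where $C$
depends only on $d$ and $r$.
\end{theorem}

Even the constant in (\ref{single}) is best possible. Let $\Lambda_n$ be the
supremum of $|\lambda_n(\LL)|/W$ over all non-zero admissible operators.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] For every $d\ge1$ and $0<r<1$,
\[
\Lambda_n\sim r^{\frac{d}{d+1}(d!\,n)^{1/d}-\frac d2}
\quad\text{as }n\to\infty\,.
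\]
\item[(ii)] If $d\ge2$ and $\delta>0$, there is a single non-zero admissible
operator with $|\lambda_n(\LL)|\ge(1-\delta)Wr^{\gamma_n}$ for infinitely
many $n$.
\item[(iii)] If $d=1$, every admissible operator has
$|\lambda_n(\LL)|=o(r^{n/2})$. However, for any positive sequence
$\delta_n\to0$ there is an admissible operator with two branches such that
$|\lambda_n(\LL)|\ge\delta_nr^{n/2}$ for infinitely many $n$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) The best earlier bound known to us combines \cite[Thm.~1]{bjcmp} with a
Banach space estimate from \cite{bjetds}. It reads
\[
|\lambda_n(\LL)|<\min\Big(n^{1/2},\
\frac{\sqrt d\;n^{(d-1)/(2d)}}{(1-r^2)^{d/2}}\Big)\,
\frac{W}{r^{d}}\;r^{\frac{d}{d+1}(d!\,n)^{1/d}}\,,
\]
and for $d=1$ these papers give
$|\lambda_n(\LL)|\le\min(n^{1/2},(1-r^2)^{-1/2})\,Wr^{(n-1)/2}$.
In (\ref{single}) the minimum is absent and $r^{-d}$ has become $r^{-d/2}$.
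Both papers assume $\sum_i\sup_B|w_i|<\infty$. We need only $W<\infty$, a
relaxation also made in \cite{bjadv,bs}, but every operator constructed below
satisfies the stronger condition. Fried \cite{fried} showed that the power
$n^{1/d}$ cannot be increased. The factor $d/(d+1)$ enters
\cite{bjcmp,bjetds} through Weyl's inequality and is not seen in the
eigenvalues of $f\mapsto f(r\,\cdot)$; by Theorem~\ref{sharp} it is
nevertheless unavoidable.

(ii) The proof of Theorem~\ref{upper} replaces approximation numbers by the
Schwarz lemma for a determinant $\det(f_j(z_k))$, a device taken from
Laurent's interpolation determinants in transcendence theory \cite{laurent}.
Theorem~\ref{converse} is an analogue of Horn's converse \cite{horn} to Weyl's
inequalities. It is proved by a rank one perturbation of a normal operator,
using partial fractions in the manner of Baranov and Yakubovich
\cite{by,baranov}. Theorem~\ref{sharp} uses inner functions on the ball
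\cite{aleksandrov,low} and the pole placement formula of linear control
theory (see e.g.~\cite{mx}).

(iii) We do not determine $\Lambda_n$ exactly for fixed $n\ge2$. Our extremal
operators have complex weights and some constant branches, and we make no
claim of sharpness for positive weights. Theorem~\ref{sharp}(i) does remain
true if only finitely many branches, all injective, are allowed. Indeed,
truncating the sums constructed below and replacing each constant branch $x$
by $z\mapsto x+\delta z$ changes $\LL$ arbitrarily little in norm, and
$|\lambda_n|$ is continuous on compact operators.
\end{remark}

\begin{example}
For the Gauss map, $\LL f(z)=\sum_{j\ge1}(j+z)^{-2}f(1/(j+z))$, the disc
$|z-1|<3/2$ gives $W=\pi^2/2$ and $r=2/3$ (see \cite{bjcmp}). Thus
\[
|\lambda_n(\LL)|\le\frac{\pi^2}{2}\,(2/3)^{(n-1)/2}
\quad\text{for all }n\ge1\,,
\]
which improves the estimate of \cite{bjcmp} by the factor $\sqrt5/3$.
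\end{example}

\begin{notation}
We write $H^\infty(D)$ for the bounded holomorphic functions on $D$ with the
supremum norm, $\sigma$ for normalised surface measure on $\partial B$, and
$(\cdot,\cdot)$ for the inner product of
$H^2(B)\subset L^2(\partial B,\sigma)$. The number of monomials of degree at
most $k$ is $h_d(k):=\binom{k+d}{d}$, with $h_d(k):=0$ for $k<0$. Let $p_n$ be
the $n$-th monomial, normalised in $H^2(B)$. The $p_n$ form an orthonormal
basis, and (see e.g.~\cite[\S1.4]{rudin})
\begin{equation}\label{kernel}
\sum_{j:\,t_j=k}|p_j(z)|^2=\binom{k+d-1}{d-1}\|z\|^{2k}\,.
\end{equation}
Put $Rf(z):=f(rz)$, so that $Rp_n=r^{t_n}p_n$. For $0\le m<n$, let $V_{m,n}$
be the span of $p_{m+1},\dots,p_n$, and let
$\bar t(m,n):=(\tau_n-\tau_m)/(n-m)$ be the mean of their degrees, where
$\tau_0:=0$. Finally $H_n$ is the closed span of $\{p_j\}_{j>n}$.
\end{notation}

The upper bounds require just one preliminary computation.

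\begin{lemma}\label{degrees}
We have $\tau_n/n\ge\gamma_n$ for all $n\ge1$, and $\tau_n/n-\gamma_n\to0$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
If $n=h_d(k)$ then
$\tau_n=\sum_{l\le k}l\binom{l+d-1}{d-1}=d\binom{k+d}{d+1}=\frac{dk}{d+1}n$,
so
\[
\frac{\tau_n}{n}-\gamma_n=\frac{d}{d+1}
\Big(k+\frac{d+1}{2}-\prod_{j=1}^d(k+j)^{1/d}\Big)\,.
\]
The bracket is the difference between the arithmetic and geometric means of
$k+1,\dots,k+d$, hence is non-negative and $O(1/k)$. On each interval
$h_d(k-1)\le n\le h_d(k)$ the function $\tau_n$ is affine, while
$g(n):=n\gamma_n$ is convex, and both vanish at $n=0$. So $\tau_n\ge g(n)$
throughout. The interval has length $O(k^{d-1})$, and $g''=O(k^{1-d})$ on it.
Hence $\tau_n-g(n)=O(k^{d-1})=o(n)$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
If $f\in H^\infty(B_r)$, the partial sums of $\LL f$ are uniformly bounded and
converge pointwise on $B$. By Vitali's theorem $\LL f$ is holomorphic, and
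\begin{equation}\label{supnorm}
\|\LL f\|_{H^\infty(B)}\le W\|f\|_{H^\infty(B_r)}\,.
\end{equation}
Restriction from $H^2(B)$ to $H^\infty(B_r)$ is compact by Montel's theorem,
so $\LL$ is compact on $H^2(B)$.

Write $\lambda_j=\lambda_j(\LL)$ and suppose, as we may, that
$\lambda_n\ne0$. There is an $n$-dimensional invariant subspace $E$ on which
$\LL$ has eigenvalues $\lambda_1,\dots,\lambda_n$, and
$E=\LL E\subset H^\infty(B)$. Since $\dim(E\cap H_{j-1})\ge n-j+1$, we can
choose successively $f_n,f_{n-1},\dots,f_1$ forming a basis of $E$, with
$f_j\in H_{j-1}$. Then $f_j$ vanishes at $0$ to order at least $t_j$. So
\[
F(z_1,\dots,z_n):=\det\big(f_j(z_k)\big)_{j,k=1}^n
\]
is a bounded holomorphic function on $B^n$, not identically zero, vanishing at
the origin to order at least $\tau_n$. The Schwarz lemma, applied to
$\zeta\mapsto F(\zeta z_1,\dots,\zeta z_n)$, gives
\begin{equation}\label{schwarz}
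\sup_{(B_r)^n}|F|\le r^{\tau_n}\sup_{B^n}|F|\,.
\end{equation}

Let $F_k$ be the determinant obtained from $F$ on replacing $f_j$ by
$\LL f_j$ in the first $k$ columns. Then $F_0=F$ and
$F_n=\lambda_1\cdots\lambda_nF$. Moreover $F_k$ results from applying $\LL$ to
$F_{k-1}$ in the variable $z_k$, so by (\ref{supnorm})
\[
\sup_{B^k\times(B_r)^{n-k}}|F_k|\le
W\sup_{B^{k-1}\times(B_r)^{n-k+1}}|F_{k-1}|\,.
\]
These $n$ inequalities and (\ref{schwarz}) yield
$|\lambda_1\cdots\lambda_n|\sup_{B^n}|F|\le W^nr^{\tau_n}\sup_{B^n}|F|$, which
is (\ref{product}). Equality holds for $R$, whose eigenvalues are the
$r^{t_n}$. Finally (\ref{single}) follows from
$|\lambda_n|^n\le|\lambda_1\cdots\lambda_n|$ and Lemma~\ref{degrees}.
\end{proof}

\begin{remark}
The same proof gives (\ref{product}) and (\ref{single}) on $H^\infty(B)$ when
$B$ is the unit ball of any norm on $\C^d$, and for any linear operator
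satisfying (\ref{supnorm}).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{converse}]
Necessity is Theorem~\ref{upper}. For sufficiency we may assume $M=r^2$, since
the operator can afterwards be multiplied by a scalar. By the Borel--Cantelli
lemma there are $\theta\in\mathbb R^d$ and $c>0$ with
\begin{equation}\label{dioph}
|1-e^{2\pi i\nu\cdot\theta}|\ge c\,\|\nu\|^{-d-1}
\quad\text{for all }\nu\in\mathbb Z^d\setminus\{0\}\,.
\end{equation}
Fix such a $\theta$; constants $C$ below then depend only on $d$ and $r$.
Let $U$ be the diagonal matrix with entries $e^{2\pi i\theta_j}$, and put
$\LL_0f(z):=f(rUz)$. This is a trace class operator with eigenfunctions
$z^\alpha$, $\alpha\in\N_0^d$, and distinct eigenvalues
$\mu_\alpha:=r^{|\alpha|}e^{2\pi i\alpha\cdot\theta}$. Define
\[
\Delta(u):=\prod_n(1-u\lambda_n)\,,\qquad
D(u):=\prod_\alpha(1-u\mu_\alpha)\,,\qquad
c_\alpha:=\frac{\Delta(1/\mu_\alpha)}
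{\prod_{\beta\ne\alpha}(1-\mu_\beta/\mu_\alpha)}\,.
\]
We claim that for $l\ge0$, $|\alpha|=l$ and $|u|=r^{-l-1/2}$,
\begin{equation}\label{decay}
\max\Big(|c_\alpha|,\ \Big|\frac{\Delta(u)}{D(u)}\Big|\Big)\le
r^{2h_d(l-2)}\exp\big(C(l+1)^{d-1}\log(l+2)\big)\,.
\end{equation}

To see this, put $Q(s):=\prod_\beta\max(1,sr^{|\beta|})$. We use the bound
$\sum_\beta r^{||\beta|-l|}\le C(l+1)^{d-1}$, together with the fact that
$|1-y|/\max(1,|y|)$ and $(1+|y|)/\max(1,|y|)$ lie within $\min(|y|,1/|y|)$ of
$1$. The function $x\mapsto\log(1+|u|e^x)$ is convex and increasing, so by the
Weyl--P\'olya majorisation lemma (see \cite[Ch.~II, \S3]{gk}) the inequalities
(\ref{horn}) imply $|\Delta(u)|\le\prod_\beta(1+|u|r^{|\beta|+2})$. Hence, for
$r^{-l}\le|u|\le r^{-l-1}$,
\[
|\Delta(u)|\le Q(r^2|u|)\,e^{C(l+1)^{d-1}}
\le r^{2h_d(l-2)}\,Q(|u|)\,e^{C(l+1)^{d-1}}\,,
\]
because each factor of $Q$ with $|\beta|\le l-2$ is multiplied by $r^2$ when
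$|u|$ is replaced by $r^2|u|$. In the other direction,
$|D(u)|\ge Q(|u|)e^{-C(l+1)^{d-1}}$ for $|u|=r^{-l-1/2}$. Likewise, in the
denominator of $c_\alpha$ the factors with $|\beta|\neq l$ contribute at least
$Q(r^{-l})e^{-C(l+1)^{d-1}}$ in modulus. There are at most $(l+1)^{d-1}$ other
factors, each of modulus at least $(l+2)^{-C}$ by (\ref{dioph}). This proves
(\ref{decay}).

The right side of (\ref{decay}) decays faster than any exponential if
$d\ge2$, and is $O(l^Cr^{2l})$ if $d=1$. In either case
\begin{equation}\label{summable}
\sum_\alpha|c_\alpha|\,(\sqrt d/r)^{|\alpha|}\le C\,.
\end{equation}
Integrating $\Delta(v)/(v(v-u)D(v))$ over $|v|=r^{-l-1/2}$ and letting
$l\to\infty$, we obtain from (\ref{decay}) and the residue theorem
\begin{equation}\label{fractions}
\frac{\Delta(u)}{D(u)}=1+\sum_\alpha\frac{c_\alpha\mu_\alpha u}{1-u\mu_\alpha}\,.
\end{equation}

Now let $x:=r^2d^{-1/2}(1,\dots,1)\in B_r$, and define
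\[
b(z):=-\sum_\alpha c_\alpha\mu_\alpha\frac{z^\alpha}{x^\alpha}\,,\qquad
\LL f(z):=f(rUz)+b(z)f(x)\,.
\]
By (\ref{summable}), $\LL$ is admissible with $W\le1+C$. As $\LL-\LL_0$ has
rank at most one, (\ref{fractions}) gives, whenever $D(u)\neq0$,
\[
\det(I-u\LL)=D(u)\Big(1-u\,\big((I-u\LL_0)^{-1}b\big)(x)\Big)=\Delta(u)\,.
\]
The zeros of the Fredholm determinant of a trace class operator are the
reciprocals of its non-zero eigenvalues, with multiplicities
\cite[Ch.~IV]{gk}. So $\{\lambda_n\}$ is the eigenvalue sequence of $\LL$.
\end{proof}

The proof of Theorem~\ref{sharp} rests on four lemmas. To see what is needed,
take $d=1$, $n\ge2$ and
$\LL f=(1-\frac1n)\,z\,Rf+\frac1n\,(Rf,p_n)$. Modulo $H_n$ this is a weighted
cyclic shift, whose $n$ eigenvalues all have modulus at least
$(en)^{-1/n}r^{(n-1)/2}$. For $d\ge2$ the weight $z$ must be replaced by a
polynomial of modulus nearly $1$ on most of the sphere, and a less direct way
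of closing the cycle has to be found. The first lemma supplies the weight.

\begin{lemma}\label{inner}
For every $\eta>0$ there is a polynomial $w$, with $w(0)=0$ and $|w|\le1$ on
$B$, having the following property. If $e_1,\dots,e_N$ are all the $p_j$ whose
degree lies in a given interval, then
$\det\big((we_i,we_j)\big)_{i,j=1}^N\ge e^{-2\eta N}$.
\end{lemma}

\begin{proof}
By the theorem of Aleksandrov \cite{aleksandrov} and L\o w \cite{low} there is
a non-constant $\varphi\in H^\infty(B)$ whose boundary values have modulus $1$
$\sigma$-almost everywhere. Composing with an automorphism of the disc, we may
assume $\varphi(0)=0$. The Fej\'er means $g_k$ of its homogeneous expansion
are polynomials with $g_k(0)=0$ and $|g_k|\le1$, and converge to $\varphi$ in
$L^2(\sigma)$. Fix $\delta\in(0,1)$ with $\log(1+\delta)<\eta/2$. By Jensen's
formula,
\[
\frac1{2\pi}\int_0^{2\pi}\!\!\int\log|g_k+\delta e^{is}z_1|\,d\sigma\,ds
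=\int\log\max(|g_k|,\delta|z_1|)\,d\sigma\,,
\]
and this tends to $0$ by dominated convergence, as $\log|z_1|\in L^1(\sigma)$.
So for suitable $k$ and $s$ the polynomial
$w:=(g_k+\delta e^{is}z_1)/(1+\delta)$ satisfies
$\int\log|w|\,d\sigma\ge-\eta$.

By Andr\'eief's identity, the Gram determinant is the integral of
$\prod_{k=1}^N|w(\zeta_k)|^2$ against the probability measure
$\frac1{N!}|\det(e_j(\zeta_k))|^2\,d\sigma^N$ on $(\partial B)^N$. Each
marginal of this measure is $N^{-1}\sum_j|e_j|^2\,d\sigma$, which equals
$d\sigma$ by (\ref{kernel}). By Jensen's inequality the determinant is at
least $\exp(2N\int\log|w|\,d\sigma)$.
\end{proof}

\begin{lemma}\label{poles}
Let $A$ and $S$ be operators on an $N$-dimensional Hilbert space, with $S$
invertible. Suppose $AS$ has distinct eigenvalues $\mu_1,\dots,\mu_N$ and
characteristic polynomial $\chi$, and let $\psi_j$ be linear functionals of
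norm $1$ with $\psi_jAS=\mu_j\psi_j$. For any $c\in\C$ there is an operator
$K$ such that $(A+K)S$ has characteristic polynomial $\mu^N-c$, and
\[
\|K\|\le N\sum_{j=1}^N\|\psi_jS^{-1}\|\,
\frac{|\mu_j|^N+|c|}{|\chi'(\mu_j)|}\,.
\]
\end{lemma}

\begin{proof}
For a uniformly distributed unit vector $b$, the event $|\psi_j(b)|<1/N$ has
probability $1-(1-N^{-2})^{N-1}<1/N$. So we may fix a unit vector $b$ with
$|\psi_j(b)|\ge1/N$ for all $j$. Put
\[
y_j:=\frac{c-\mu_j^N}{\chi'(\mu_j)}\,,\qquad
Kv:=\Big(\sum_j\frac{y_j\,\psi_j(S^{-1}v)}{\psi_j(b)}\Big)\,b\,.
\]
The norm bound is clear. The characteristic polynomial of $(A+K)S$ is
$\chi(\mu)\big(1-\sum_jy_j/(\mu-\mu_j)\big)$. It is monic of degree $N$ and
takes the value $\mu_j^N-c$ at each $\mu_j$, so it equals $\mu^N-c$.
\end{proof}

The next lemma is the main step. Its idea is to give up a few dimensions of
very low and very high degree, where the eigenvalues can be placed freely.
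These eigenvalues then make it very cheap to move all the others.

\begin{lemma}\label{equalise}
Let $\eta$ and $w$ be as in Lemma~\ref{inner}, and fix $m\ge0$. Let $A_0$ be
the compression to $V_{m,n}$ of multiplication by $w$. For all sufficiently
large $n$ there is an operator $K$ on $V_{m,n}$, with $\|K\|\le4n^{-3}$, such
that every eigenvalue of $(A_0+K)R|_{V_{m,n}}$ has modulus at least
$e^{-2\eta}r^{\bar t(m,n)}$.
\end{lemma}

\begin{proof}
Put $N:=n-m$, $\eps:=n^{-5}$, $k:=t_n$ and $l:=\lfloor k/\log^2k\rfloor$, so
that $n\asymp k^d$. Constants may depend on $d,r,w,m$, and $R$ now denotes the
restriction to $V_{m,n}$. Split $\{m+1,\dots,n\}$ into
\[
I_-:=\{t_j<l\}\,,\qquad I_0:=\{l\le t_j\le k-l\}\,,\qquad
I_+:=\{t_j>k-l\}\,.
\]
Then $|I_-|+|I_+|=O(n/\log^2n)$. Decompose $V_{m,n}$, in this order, into the
lines $\C p_j$ with $j\in I_-$, the space $V_0$ spanned by the $p_j$ with
$j\in I_0$, and the lines $\C p_j$ with $j\in I_+$. Since $w(0)=0$,
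multiplication by $w$ raises degrees. So $A_0$ is block lower triangular, its
diagonal blocks being $0$ on the lines and a contraction $G_0$ on $V_0$.

\emph{Step 1: changing the diagonal blocks.}
Let $E\subset V_0$ be spanned by the monomials with degree between $l$ and
$k-l-\deg w$. On $E$ the operator $G_0$ is multiplication by $w$, so by
Lemma~\ref{inner} the $\dim E$ largest singular values of $G_0$ have product
at least $e^{-\eta n}$. There are $O(k^{d-1})$ other singular values. In a
singular value decomposition of $G_0$, replace each singular value $s$ by
$\max(s,\eps)$. The resulting operator $G$ satisfies
\[
\|G-G_0\|\le\eps\,,\quad\|G\|\le1\,,\quad\|G^{-1}\|\le1/\eps\,,\quad
|\det G|\ge e^{-\eta n-o(n)}\,.
\]
Choose an orthonormal basis of $V_0$ in which $GR|_{V_0}$ is triangular, with
diagonal entries $a_j$, $j\in I_0$. The norm bounds give
$\eps r^{k-l}\le|a_j|\le r^l$.

Given unimodular numbers $\zeta_{m+1},\dots,\zeta_n$, let $Z$ be the operator
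on $V_0$ which is diagonal in this basis, with entries $1+\eps\zeta_j$. Obtain
$A$ from $A_0$ by replacing $G_0$ by $ZG$, and the zero block on $\C p_j$ by
$\eps\zeta_j$ for $j\in I_\pm$. Then
\begin{equation}\label{Abounds}
\|A-A_0\|\le2\eps\,,\qquad\|A\|\le2\,,\qquad
|\det A|\ge\eps^{|I_-|+|I_+|}(1-\eps)^n|\det G|\ge e^{-\eta n-o(n)}\,,
\end{equation}
and the eigenvalues of $AR$ are
\[
\mu_j=\eps\zeta_jr^{t_j}\quad(j\in I_\pm)\,,\qquad
\mu_j=a_j(1+\eps\zeta_j)\quad(j\in I_0)\,.
\]

\emph{Step 2: choosing the phases.}
Choose the $\zeta_j$ so as to maximise $\prod_{i<j}|\mu_i-\mu_j|$. The $\mu_j$
are then distinct. If $\chi$ is the characteristic polynomial of $AR$, then
$|\chi'(\mu_j)|$ is the maximum of $\prod_{i\ne j}|\mu-\mu_i|$ as $\mu$ runs
over the circle available to $\mu_j$. It is therefore at least the geometric
mean of this product over the circle, which is given by Jensen's formula.
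With $\Pi_j:=\prod_{i\ne j}\max(|\mu_i|,|\mu_j|)$, we get
\begin{equation}\label{fekete}
\begin{aligned}
|\chi'(\mu_j)|&\ge\Pi_j&&(j\in I_\pm)\,,\\
|\chi'(\mu_j)|&\ge\prod_{i\ne j}\max(|a_j-\mu_i|,\eps|a_j|)
\ge(\eps/2)^n\,\Pi_j&&(j\in I_0)\,.
\end{aligned}
\end{equation}
For the last inequality, note that $|\mu_j|\le2|a_j|$, and that either
$|\mu_i|\le2|a_j|$ or $|a_j-\mu_i|\ge|\mu_i|/2$.

\emph{Step 3: placing the eigenvalues.}
Apply Lemma~\ref{poles} with $S=R$ and $c=\det(AR)=\prod_i\mu_i$. It gives an
operator $K_1$ with $\|K_1\|\le N\sum_jX_j$, where
\[
X_j:=|\mu_j|\,\|\psi_jR^{-1}\|\cdot\frac{\Pi_j}{|\chi'(\mu_j)|}\cdot
\Big(\prod_{i\ne j}\min\big(1,|\mu_j/\mu_i|\big)
+\prod_{i\ne j}\min\big(1,|\mu_i/\mu_j|\big)\Big)\,.
\]
We claim that $X_j\le2\eps$ for all $j$.

Suppose $j\in I_\pm$. The span of the $p_i$ with $j<i\le n$ is invariant under
$AR$, and $\mu_j$ is not an eigenvalue of the restriction, so $\psi_j$
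vanishes on this span. Hence $\|\psi_jR^{-1}\|\le r^{-t_j}=\eps/|\mu_j|$, and
$X_j\le2\eps$ by (\ref{fekete}).

Suppose $j\in I_0$. Then $|\mu_j|\,\|\psi_jR^{-1}\|=\|\psi_jA\|\le2$, and
$\eps r^{k-l}/2\le|\mu_j|\le2r^l$. For some constant $c_1>0$ there are at
least $c_1l^d$ indices $i\in I_-$ with $t_i\le l/2$, and these satisfy
$|\mu_j/\mu_i|\le2r^{l/2}/\eps$. There are also at least $c_1l^d$ indices
$i\in I_+$ with $t_i\ge k-l/2$, and these satisfy
$|\mu_i/\mu_j|\le2r^{l/2}$. Since $l/\log n\to\infty$, both products in $X_j$
are at most $\exp(-c_2l^{d+1})$ for some $c_2>0$. By (\ref{fekete}),
\[
X_j\le4\,(2/\eps)^n\exp(-c_2l^{d+1})\le2\eps
\]
for large $n$, because $l^{d+1}/(n\log n)\asymp k/\log^{2d+3}k\to\infty$. This
proves the claim.

Set $K:=A-A_0+K_1$. Then $\|K\|\le2\eps+2N^2\eps\le4n^{-3}$. Every eigenvalue
of $(A_0+K)R$ has modulus $|c|^{1/N}=|\det A|^{1/N}r^{\bar t(m,n)}$, and
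$|\det A|^{1/N}\ge e^{-2\eta}$ for large $n$ by (\ref{Abounds}).
\end{proof}

It remains to express such a perturbation as a transfer operator. For this we
use a representation of classical type (cf.~\cite{bsz}).

\begin{lemma}\label{points}
For each $j\ge1$ there are points $x_i\in B_r$ and scalars $c_i$, $i\in\N$,
with $\sum_i|c_i|\le3$, such that $(Rf,p_j)=\sum_ic_if(x_i)$ for all
$f\in H^2(B)$.
\end{lemma}

\begin{proof}
Choose $0<\rho_0<\rho_1<\dots<r$ with $(r/\rho_0)^{t_j}\le2$, and let $D_s$ be
the closed ball of radius $\rho_s$ about $0$. Since
$(Rf,p_j)=(r/\rho_0)^{t_j}\int f(\rho_0\zeta)\overline{p_j(\zeta)}\,
d\sigma(\zeta)$, our functional is given by a measure $\nu_0$ on $D_0$ of
total variation $\|\nu_0\|\le2$.

Suppose a measure $\nu_s$ on $D_s$ has been defined. By Cauchy's estimates,
the $f\in H^2(B)$ with $\max_{D_{s+1}}|f|\le1$ are uniformly equicontinuous on
$D_s$. A Riemann sum therefore provides a finitely supported measure $\nu_s'$
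on $D_s$, with $\|\nu'_s\|\le\|\nu_s\|$, such that
\[
\Big|\int f\,d(\nu_s-\nu_s')\Big|\le2^{-s-1}\max_{D_{s+1}}|f|
\quad\text{for all }f\in H^2(B)\,.
\]
By the Hahn--Banach and Riesz theorems, the functional on the left is given by
a measure $\nu_{s+1}$ on $D_{s+1}$ with $\|\nu_{s+1}\|\le2^{-s-1}$. The
discrete measure $\sum_s\nu_s'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix $\eta>0$ and take $w$ from Lemma~\ref{inner}. For fixed $m$ and large $n$,
take $K$ from Lemma~\ref{equalise} and define
\[
\KK_{m,n}f:=\sum_{j=m+1}^n(Rf,p_j)\,Kp_j\,.
\]
By (\ref{kernel}) and the Cauchy--Schwarz inequality,
$\sup_B|Kp_j|\le\|K\|\,h_d(t_n)^{1/2}=O(n^{-5/2})$. By Lemma~\ref{points},
$\KK_{m,n}$ is thus an admissible operator, with constant branches, whose
weights have supremum norms summing to $O(n^{-3/2})$. It annihilates $H_n$ and
has range in $V_{m,n}$. The operator $f\mapsto w\,Rf$ leaves every $H_j$
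invariant. We shall use the fact that if a compact operator leaves $H_n$
invariant, then each non-zero eigenvalue of the operator induced on
$H^2(B)/H_n$ is an eigenvalue of the original one, with at least the same
multiplicity.

(i) The operator $\LL f:=w\,Rf+\KK_{0,n}f$ is admissible, with
$W\le1+O(n^{-3/2})$. On $H^2(B)/H_n\cong V_{0,n}$ it induces $(A_0+K)R$. Hence
$|\lambda_n(\LL)|\ge e^{-2\eta}r^{\tau_n/n}$, and Lemma~\ref{degrees} gives
$\liminf_n\Lambda_nr^{-\gamma_n}\ge e^{-2\eta}$. Since $\eta$ is arbitrary,
and $\Lambda_n\le r^{\gamma_n}$ by (\ref{single}), the assertion follows.

(ii) Let $d\ge2$. Then $\tau_n/n^2\to0$, so for fixed $m$
Lemma~\ref{degrees} gives $\bar t(m,n)-\gamma_n\to0$ as $n\to\infty$. We can
therefore choose $0=n_0<n_1<\cdots$ so that, for every $s\ge1$, the operator
$\KK_{n_{s-1},n_s}$ is defined, the norms of its weights sum to at most
$2^{-s}\eta$, and $r^{\bar t(n_{s-1},n_s)}\ge e^{-\eta}r^{\gamma_{n_s}}$. Put
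\[
\LL f:=w\,Rf+\sum_{s\ge1}\KK_{n_{s-1},n_s}f\,.
\]
This operator is admissible with $W\le1+\eta$, and it leaves each $H_{n_s}$
invariant. On $H^2(B)/H_{n_s}$ it is block triangular, with diagonal blocks
those of Lemma~\ref{equalise} for the first $s$ pairs of consecutive indices.
Since $\bar t(n_{s-1},n_s)$ is non-decreasing in $s$,
\[
|\lambda_{n_s}(\LL)|\ge e^{-2\eta}r^{\bar t(n_{s-1},n_s)}
\ge\frac{e^{-3\eta}}{1+\eta}\,W r^{\gamma_{n_s}}\quad\text{for all }s\ge1\,.
\]
It suffices to take $\eta$ small.

(iii) Let $d=1$, and write $\lambda_n=\lambda_n(\LL)$. For the first assertion
we may assume that no $\lambda_n$ vanishes. For fixed $m$ and $n>m$,
(\ref{product}) gives
$|\lambda_n|^{n-m}\le W^nr^{n(n-1)/2}/|\lambda_1\cdots\lambda_m|$. As
$n(n-1)\ge(n-m)(n-1+m)$, it follows that
\[
\limsup_{n\to\infty}|\lambda_n|\,r^{-(n-1)/2}\le Wr^{m/2}\,.
\]
Letting $m\to\infty$ shows that $|\lambda_n|=o(r^{n/2})$.

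For the second assertion, choose $0=n_0<n_1<\cdots$ with
$\delta_{n_s}\le r^{n_{s-1}/2}$, and define
\[
\lambda_n:=r^{\bar t(n_{s-1},n_s)}=r^{(n_s+n_{s-1}-1)/2}
\quad\text{for }n_{s-1}<n\le n_s\,.
\]
Replacing the terms of the non-decreasing sequence $\{t_n\}$ by their means
over consecutive blocks cannot decrease any partial sum. So (\ref{horn}) holds
with $M=1$, and by Theorem~\ref{converse} the sequence $\{\lambda_n\}$ belongs
to an admissible operator with two branches. Finally
$\lambda_{n_s}\ge\delta_{n_s}r^{n_s/2}$ for all $s\ge1$.
\end{proof}

\end{document}
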